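\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\otimes}
\newcommand{\po}{\mathbin{\widehat{\otimes}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ho}{\operatorname{Ho}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
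\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remm}{Remark}

\begin{document}
\title[Grothendieck-Witt groups of Banach algebra bundles]
{Grothendieck-Witt groups of Banach algebra bundles are twisted $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karoubi and Weibel showed that the Grothendieck-Witt groups of certain
bundles of $C^*$-algebras are twisted $K$-groups. We prove this for bundles
of arbitrary real Banach algebras with a continuous anti-involution,
equivariantly for a compact Lie group. The twist comes from a family of
$C^*$-algebras with an involutive automorphism. This family is locally
trivial over a finite complex, and piecewise trivial over any compact space.
\end{abstract}

\maketitle

Let $\cA$ be a bundle of real Banach algebras with an anti-involution, on a
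space $X$ with involution. Karoubi and Weibel \cite{KW} study the
Grothendieck-Witt groups ${}_\eps GR^{\cA}(X)$ of $\eps$-symmetric forms on
Real $\cA$-bundles, where $\eps=\pm1$. Their main result
\cite[Thm.\,3.5]{KW} identifies these groups with twisted $K$-groups when
$\cA$ is the complexification of a bundle of real $C^*$-algebras. Bundles of
real $C^*$-algebras are treated in \cite[Thm.\,3.8]{KW}. Both proofs compare
a form with a positive definite metric, and over a general Banach algebra
there are no such metrics.

Here we remove the $C^*$-hypothesis. Let $G$ be a compact Lie group and $X$
a finite $G$-CW complex. Let $\cA$ be an equivariantly locally trivial bundle
of unital Banach algebras on $X$, with any continuous anti-involution.
We construct a locally trivial bundle $\cB$ of unital real $C^*$-algebras,
an involutive automorphism $\theta$ of $\cB$, and natural isomorphisms
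\[
K_G^{\cA}(Y)\cong K_G^{\cB}(Y),\qquad
{}_\eps GW_G^{\cA}(Y)\cong K_G^{\cB^\eps}(Y)
\]
for all compact $G$-spaces $Y$ over $X$ (Theorem \ref{main}).
The algebra $\cB^\eps$ is generated by $\cB$ and an element $j$ with
$j^2=\eps$ and $jb=\theta(b)j$. The forgetful and hyperbolic maps become
restriction and extension of scalars. For $G$ of order~2, the second
isomorphism reads ${}_\eps GR^{\cA}\cong KR^{\cB^\eps}$.

The bundle $\cB$ is not given by a closed formula, and Example
\ref{triangular} shows that formulas like those of \cite{KW} cannot hold in
general. If $X$ is an arbitrary compact $G$-space we obtain the same
isomorphisms, but with a twist which is only piecewise trivial. We do not know
whether it can always be made locally trivial in that generality.

The comparison of forms with metrics goes back to Karoubi \cite{K80}.
Badea \cite{Badea} applied it to symmetric Banach algebras, in connection with
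a question of Connes on Witt groups and enveloping $C^*$-algebras.
The $L$-theory of $C^*$-algebras was determined by Land, Nikolaus and
Schlichting \cite{LNS}. For arbitrary Banach algebras with involution, the
closest result we know is \cite[Thm.\,D.1]{KSW}, which describes
Grothendieck-Witt theory after 2-adic completion as the homotopy fixed points
of $K$-theory. Our description needs no completion.

Section \ref{sec:dagger} collects the formal properties of Grothendieck-Witt
groups of Banach algebras, and lets Kasparov theory act on them. In Section
\ref{sec:models} we show that Banach algebras with an anti-involution and real
$C^*$-algebras with an action of $\Z/2$ have equivalent homotopy categories.
The method is that of Meyer--Nest \cite{MN} and Uuye \cite{Uuye}. A related
triangulated category of discrete algebras with involution is due to
Corti\~nas and Vega \cite{CV}.

Section \ref{sec:bundles} passes from algebras to bundles. The main point is
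an explicit construction which makes the twist locally trivial. For complex,
separable, nuclear fields with no group action, a result of this kind was
deduced from the theory of Kirchberg algebras in \cite[Prop.\,1.8]{ENO}.
The main theorem and its consequences are in Section \ref{sec:GW}.

\section{$\dag$-algebras}\label{sec:dagger}

All algebras are real and need not be unital; $\tilde A$ is $A$ with a unit
adjoined. We fix a compact Lie group $G$ and put
$\Gamma=G\times\{1,\theta\}$. Representations are orthogonal and finite
dimensional, and $I=[0,1]$.

\begin{defn}
A {\it $\dag$-algebra} is a Banach algebra $A$ with an isometric
anti-involution $\dag$ and a strongly continuous action of $G$ by isometric
automorphisms commuting with $\dag$. Homomorphisms are bounded and
equivariant, and commute with $\dag$.
\end{defn}

A continuous anti-involution and a continuous action become isometric for an
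equivalent norm, so the isometry conditions are no restriction. We regard a
$\Gamma$-$C^*$-algebra $D$ as a $\dag$-algebra by putting
$d^\dag=\theta(d^*)$. The projective tensor product $D\po A$ is then a
$\dag$-algebra. So is $C_0(Y,A)$ for a locally compact $\Gamma$-space $Y$,
with $f^\dag(y)=f(\theta y)^\dag$.

For unital $A$, let $K_G(A)$ be the Grothendieck group of finitely generated
projective right $A$-modules $P$ with a compatible continuous $G$-action.
Let ${}_\eps GW_G(A)$ be the Grothendieck group of such modules equipped with
an equivariant nonsingular sesquilinear form satisfying
$\varphi(y,x)=\eps\varphi(x,y)^\dag$. For general $A$, both groups are defined
as kernels, using $\tilde A\to\R$. We abbreviate
\[
h(A)={}_{+1}GW_G(A),\qquad h_n(A)=h(C_0(\R^n,A)),
\]
and write $h^H$ when $G$ is replaced by a closed subgroup $H$.

We will describe $h$ using idempotents. If $V$ is a representation of
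$\Gamma$, then $\dag$ on $\End(V)$ is the adjoint for the form
$\langle\theta v,w\rangle$. Let $A$ be unital and put $A_V=(\End(V)\oo A)^G$.
The self-adjoint idempotents of $A_V$ correspond to the orthogonal summands of
$V\oo A$. Every symmetric form $(P,\varphi)$ is such a summand. Indeed, $P$ is
a summand of some $V_0\oo A$ by the argument of \cite[Thm.\,1.4]{KW}, and
$(P,\varphi)\oplus(P,-\varphi)$ is hyperbolic. Nearby self-adjoint idempotents
$e,f$ are conjugate by the unitary $z(z^\dag z)^{-1/2}$, where
$z=fe+(1-f)(1-e)$. Conversely, isometric summands are joined by a rotation
after enlarging $V$. Hence $h(A)$ is the group completion of
\[
\varinjlim\nolimits_V\ \pi_0\{e\in A_V: e=e^2=e^\dag\}.
\]

\begin{defn}
A homomorphism $A\to A'$ is an {\it equivalence} if
$h(C_0(Y,A))\to h(C_0(Y,A'))$ is bijective for every locally compact
$\Gamma$-space $Y$. We call $A$ {\it acyclic} if $A\to0$ is an equivalence.
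\end{defn}

\begin{lemma}\label{basic}
a) The functor $h$ is homotopy invariant and half exact. Hence it is split
exact, and an extension gives a long exact sequence in the $h_n$, $n\ge0$.

\noindent b) If $V\ne0$, then $\End(V)\oo A\to\End(V\oplus V')\oo A$ is an
equivalence. If $A$ is a $\dag$-algebra for $H\subset G$, then
$h(\Ind_H^GA)\cong h^H(A)$.

\noindent c) If $A$ is the closure of a directed union of closed
$\dag$-subalgebras $A_\alpha$, then $h(A)=\varinjlim h(A_\alpha)$.

\noindent d) The map $C_0(Y)\po A\to C_0(Y,A)$ is an equivalence.
\end{lemma}

\begin{proof}
a) Homotopy invariance is clear from the description by idempotents. Let $A'$
be a closed invariant ideal. Write a class in $h(A)$ as $[e]-[e_0]$, with
$e\in\tilde A_V$ and $e_0$ scalar. If it vanishes in $h(A/A')$, then after
stabilizing, $e$ and $e_0$ are homotopic modulo $A'$. They are therefore
conjugate modulo $A'$ by a product of exponentials of skew-adjoint elements.
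This product lifts to a unitary $u\in\tilde A_V$, and $[ueu^{-1}]-[e_0]$ comes
from $h(A')$. The remaining assertions follow by the usual mapping cone
argument \cite[21.4]{Bl}.

b) By split exactness we may assume that the algebra of coefficients is
unital. The first claim is then Morita invariance. The second holds because
restriction to the identity coset is an equivalence of categories of
equivariant modules, compatible with duality.

c) For a unital Banach algebra $R$ with anti-involution, let $U(R)$ be the open
set of self-adjoint elements whose spectrum misses the line
$\mathrm{Re}\,z=1/2$. By holomorphic functional calculus, it deformation
retracts onto the self-adjoint idempotents. A self-adjoint idempotent of
$\tilde A_V$, or a path of them, can be approximated over some $A_\alpha$ by
self-adjoint elements with $\|x^2-x\|<1/4$. Such elements lie in
$U((\tilde A_\alpha)_V)$.

d) We may assume that $Y$ is compact and $A$ is unital. The map has dense
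image. We claim that $a\in C(Y)\po A$ is invertible if every $a(y)$ is.
Let $\chi:Y\to I$ equal $1$ near $y$. If its support is small enough, then
$\chi\cdot(a-a(y))$ has small projective norm, so
$a_y=a(y)+\chi\cdot(a-a(y))$ is invertible. For a suitable finite partition of
unity, $\sum\rho_k a_{y_k}^{-1}$ is then an inverse of $a$.
The same argument applies to $\End(V)\oo A\oo\C$. Density and detection of
invertibility pass to $C(Z,-)$ for compact $Z$, and to $G$-invariants.
For the resulting maps $R\to R'$, the set $U(R)$ is thus the inverse image of
the open set $U(R')$ under a linear map with dense image. Approximation by
polygonal paths gives $\pi_0U(R)\cong\pi_0U(R')$.
\end{proof}

For a $\Gamma$-$C^*$-algebra $B$, let $B^\eps=B\oplus Bj$, where $j^2=\eps$,
$jb=\theta(b)j$ and $G$ fixes $j$. It is a $G$-$C^*$-algebra with $j^*=\eps j$.
The next result is the polar decomposition argument of \cite{K80} and
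\cite[\S3]{KW}, in the form we need.

\begin{proposition}\label{polar}
There is a natural isomorphism $K_G(B^\eps)\cong{}_\eps GW_G(B)$ for every
$\Gamma$-$C^*$-algebra $B$. It takes restriction and extension of scalars along
$B\subset B^\eps$ to the forgetful and hyperbolic maps.
\end{proposition}

\begin{proof}
We may assume that $B$ is unital. Give a $B^\eps$-module $P$ an equivariant
$B$-valued metric with $\langle xj,yj\rangle=\theta\langle x,y\rangle$.
Such metrics form a nonempty convex set, so the $\eps$-symmetric form
$\varphi(x,y)=\langle xj,y\rangle$ has a well defined class. Its underlying
$B$-module is $P$. If $P=P_0\oplus P_0j$ is extended from $B$, we may take the
two summands orthogonal for the metric, and then $P_0$ is a Lagrangian.

When $\eps=1$, this map is induced by the inclusion of the $\theta$-invariant
projections of $B_V$ into the idempotents with $e=e^\dag$. Put $s=2e-1$, so
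that $s^2=1$ and $\theta(s)=s^*$. Since $(s^*s)^{-1}=ss^*$, we have
$s|s|^{-t}=|s|^ts$ and $\theta|s|=|s|^{-1}$. Therefore $s_t=s|s|^{-t}$ again
satisfies $s_t^2=1$ and $\theta(s_t)=s_t^*$, and $s_1=s_1^*$. This is a
deformation retraction onto the invariant projections, so the map is bijective.

For $\eps=-1$, let $J$ be the rotation of $\R^2$ through $\pi/2$. Let $M$ be
$M_2(\R)$ with $\theta$ acting as conjugation by $J$. Tensoring with the
symplectic plane gives
\begin{equation}\label{skew}
{}_{-1}GW_G(A)\cong h(M\oo A)
\end{equation}
for any $\dag$-algebra $A$. Likewise $(P,j)\mapsto(\R^2\oo P,J\oo j)$ gives
$K_G(B^-)\cong K_G((M\oo B)^+)$. This reduces us to the case $\eps=1$.
\end{proof}

\begin{example}
Let $B=A^0\oo\C$ for a $C^*$-algebra $A^0$, with $\theta$ complex conjugation.
Then $B^+=A^0\oo M_2(\R)$ and $B^-=A^0\oo\H$. Applied to algebras of sections
on a compact space, Proposition \ref{polar} is \cite[Thm.\,3.5]{KW}.
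The case $\theta=1$ is \cite[Thm.\,3.8]{KW}.
\end{example}

\smallskip\goodbreak
\begin{center}{\bf Kasparov theory}\end{center}
\smallskip

We use four facts about the Kasparov category $KK^\Gamma$ of separable real
$\Gamma$-$C^*$-algebras. We write $\oo$ for the maximal tensor product.

\smallskip
(K1) A functor to an additive category factors uniquely through $KK^\Gamma$ if
it is homotopy invariant, split exact, and inverts the corner embeddings
$\bK(\cH)\oo D\to\bK(\cH\oplus\cH')\oo D$ for nonzero separable
$\Gamma$-Hilbert spaces. Every morphism of $KK^\Gamma$ is a composite of
$*$-homomorphisms and inverses of $*$-homomorphisms. See \cite{Meyer}, and
\cite[\S1.1]{MN} for the real case. In particular, a transformation between
such functors which is natural for $*$-homomorphisms is natural on $KK^\Gamma$.

(K2) For a representation $V$, the graded algebra $C_0(V)\oo\mathrm{Cl}(V)$ is
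$KK^\Gamma$-equivalent to $\R$ \cite[\S5]{Ka1}. We call $V$ {\it admissible} if
it is spin and $8\mid\dim V$; then $C_0(V)$ itself is equivalent to $\R$.
Every $V_0^{\oplus8}$ is admissible.

(K3) Embed an orbit $\Gamma/L$ in an admissible representation, with open
tubular neighborhood $N_L$. Then $C(\Gamma/L)$ and $C_0(N_L)$ are dual objects
of the monoidal category $KK^\Gamma$. This is Poincar\'e duality
\cite[\S4]{Ka2}, combined with the Thom isomorphism.

(K4) Let $Q$ be the kernel of the fold map $\R*\R\to\R$ on the non-unital free
product. The map $(1,0):Q\to\R$ is a $KK$-equivalence \cite{Cuntz}.
A class in $K_\Gamma(D)$ is the difference of two invariant projections in some
$\End(\Sigma)\oo\tilde D$ which agree modulo $D$. It is therefore represented
by an equivariant $*$-homomorphism $Q\to\End(\Sigma)\oo D$.

\begin{lemma}\label{action}
a) The functor $D\mapsto h(C_0(Y,D\po A))$ factors through $KK^\Gamma$.
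If $A$ is a $\Gamma$-$C^*$-algebra, the same holds with $\oo$ for $\po$.

\noindent b) If $V$ is admissible, then $A$ and $C_0(V,A)$ are joined by a
natural chain of equivalences.

\noindent c) A surjection is an equivalence if and only if its kernel is
acyclic.

\noindent d) If $h_n(C(\Gamma/L,A))=0$ for all $n\ge0$ and all closed
$L\subset\Gamma$, then $A$ is acyclic.

\noindent e) Equivalences induce isomorphisms on $K_G$ and on ${}_\eps GW_G$.
\end{lemma}

\begin{proof}
a) The functor is homotopy invariant and split exact by Lemma \ref{basic}(a).
The algebras $(\End(V)\oo D)\po A$, for finite dimensional $V\subset\cH$, are
complemented in $(\bK(\cH)\oo D)\po A$ and have dense union. So corner
embeddings are inverted, by Lemma \ref{basic}(b,c), and (K1) applies.
The proof for $\oo$ is the same.

b) By (K2) and (K4) there are $KK^\Gamma$-equivalences
\[
\R\leftarrow Q\to\End(\Sigma\oplus\R)\oo C_0(V)\leftarrow C_0(V).
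\]
Tensor them with $A$, and use (a) and Lemma \ref{basic}(d).

c) By (b) we have $h_n\cong h_{n+8}$, naturally. The claim now follows from the
long exact sequence. For the same reason, the five lemma applies to
equivalences between extensions.

d) By induction on cells, $h_*(C_0(Y\setminus Y',A))=0$ for a finite
$\Gamma$-CW pair $(Y,Y')$. An invariant open subset of a representation is an
increasing union of interiors of compact smooth $\Gamma$-manifolds, which have
this form \cite{Illman}. By Lemma \ref{basic}(c), the vanishing holds for such
open sets, and hence for invariant compact subsets of representations.
For any compact $Y$, the Peter-Weyl theorem shows that $C(Y,A)$ is the closure
of the directed union of the $C(Y_\alpha,A)$, where $Y_\alpha$ runs over the
images of $Y$ in representations. So the vanishing holds for $Y$. For locally
compact $Y$, use the one-point compactification.

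e) We have $K_G(A)=h(C(\{1,\theta\},A))$. By (a) and \eqref{skew}, it remains
to show that $M$ is $KK^\Gamma$-equivalent to some $C_0(W)$. Take $W=\R^8$,
with $\theta$ changing the signs of the first two coordinates. Then
$\mathrm{Cl}(W)$ is the endomorphism algebra of a graded vector space, and
$\theta$ acts as conjugation by the even element $e_1e_2$. Since
$(e_1e_2\oo J)^2=1$, the algebra $\mathrm{Cl}(W)\oo M$ is the endomorphism
algebra of a graded representation of $\Gamma$. Hence
$C_0(W)\sim C_0(W)\oo\mathrm{Cl}(W)\oo M\sim M$, by (K2).
\end{proof}

\section{$C^*$-models}\label{sec:models}

Let $\sB$ be the category of $\dag$-algebras and contractive homomorphisms.
Let $\sC$ be the category of $\Gamma$-$C^*$-algebras and equivariant
$*$-homomorphisms. No separability is assumed. We treat the two together,
writing $\sX$ for either one. The symbol $\boxtimes$ means $\po$ in $\sB$ and
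$\oo$ in $\sC$. The symbol $\bigoplus$ means the $\ell^1$-sum in $\sB$ and the
$c_0$-sum in $\sC$.

Let $\Ho\sX$ be the localization of $\sX$ at the equivalences, formed in a
larger universe, and write $[A,A']$ for its morphisms. A bounded homomorphism
becomes contractive when the norm of its source is multiplied by a large
constant. In this way it defines a morphism of $\Ho\sB$, compatibly with
composition.

\begin{lemma}\label{triangulated}
The category $\Ho\sX$ is triangulated, with loop functor $C_0(\R,-)$ and
triangles given by extensions. Each morphism is a fraction $ft^{-1}$, with $t$
an equivalence. Two homomorphisms $f,g$ agree in $\Ho\sX$ if and only if $ft$
and $gt$ are homotopic for some equivalence $t$.
\end{lemma}

\begin{proof}
Take the surjections as fibrations and $C(I,A)$ as a path object. Pullbacks
exist, and by Lemma \ref{action}(c) they preserve surjective equivalences.
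Thus $\sX$ is a pointed category of fibrant objects, and the description of
morphisms is Brown's theorem \cite[\S2]{Brown}. The homotopy category of a
pointed category of fibrant objects is triangulated when its loop functor is
invertible \cite[\S1.3]{Uuye}. This is the case here, because
$C_0(\R^8,-)$ is isomorphic to the identity by the proof of
Lemma \ref{action}(b).
\end{proof}

\begin{lemma}\label{sums}
The sum $\bigoplus_{i\in T}A_i$ is a coproduct in $\Ho\sX$, and the functor
$\Ho\sC\to\Ho\sB$ preserves coproducts.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(a,c), $h(C_0(Y,-))$ takes both kinds of sum to direct
sums. So $\bigoplus$ preserves equivalences, and the map from the $\ell^1$-sum
to the $c_0$-sum is an equivalence. By the description of morphisms in Lemma
\ref{triangulated}, we get a functor $\bigoplus:(\Ho\sX)^T\to\Ho\sX$.
We show that it is left adjoint to the diagonal.

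The unit consists of the inclusions of the summands. Let $\bK$ be the compact
operators on $\ell^2(T\sqcup\{0\})$. The counit is
\[
\bigoplus\nolimits_T A\longrightarrow\bK\boxtimes A\longleftarrow A,
\qquad (a_i)\mapsto\sum e_{ii}\oo a_i,\quad a\mapsto e_{00}\oo a;
\]
the second arrow is an equivalence by Lemma \ref{basic}(b,c). Let $p_i(t)$ be
a path of rank one projections from $e_{00}$ to $e_{ii}$. One triangle identity
is given by the homotopy $a\mapsto p_i(t)\oo a$. The other is given by the
homotopy
\[
\bigoplus A_i\to\bK\boxtimes\bigoplus A_i,\qquad
(a_i)\mapsto\sum p_i(t)\oo a_i.
\]
These maps are multiplicative because distinct summands annihilate each other.
\end{proof}

\begin{lemma}\label{generators}
In $\Ho\sX$ there are natural isomorphisms
\[
[C_0(N_L),A]\cong h(C(\Gamma/L,A)),
\]
compatible with the functor $\Ho\sC\to\Ho\sB$.
\end{lemma}

\begin{proof}
We first show that the map $\rho:[\R,A]\to h(A)$, $\rho(f)=f_*[1]$, is
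bijective. A self-adjoint idempotent $e\in\tilde A_V$ defines a homomorphism
$\R\to\End(V\oplus\R)\oo\tilde A$, and hence an element of $[\R,\tilde A]$.
In $\sC$ we take $e$ to be an invariant projection, as Proposition \ref{polar}
allows. This element is unchanged by homotopy and stabilization. It is additive
in $e$, since $\R\times\R$ is a biproduct. The split triangle
$A\to\tilde A\to\R$ now yields a map $\lambda:h(A)\to[\R,A]$ with
$\rho\lambda=1$ and $\lambda[1]=1_\R$. It is natural for homomorphisms, hence on
$\Ho\sX$. So $\lambda\rho(f)=f\circ\lambda[1]=f$.

For fixed $A$, the functor $D\mapsto D\boxtimes A$ with values in $\Ho\sX$
satisfies the hypotheses of (K1), by Lemmas \ref{action}(a) and
\ref{triangulated}. By Lemma \ref{basic}(d), a morphism
$\alpha:C_0(Y)\to C_0(Y')$ of $KK^\Gamma$ therefore gives a natural
transformation $\alpha_A:C_0(Y,A)\to C_0(Y',A)$ on $\Ho\sX$.
For second countable $Z$, the maps
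\[
D\boxtimes C_0(Z,A)\longrightarrow C_0(Z,D\boxtimes A)
\longleftarrow C_0(Z,D)\boxtimes A
\]
are natural for $*$-homomorphisms in $D$, hence on $KK^\Gamma$. When
$D=C_0(Y)$, all three terms map to $C_0(Y\times Z,A)$ by equivalences.
This identifies $(\alpha\oo1_{C_0(Z)})_A$ with both $\alpha_{C_0(Z,A)}$ and
$C_0(Z,\alpha_A)$.

It follows that the duality morphisms of (K3) are the unit and counit of an
adjunction between $C_0(N_L,-)$ and $C(\Gamma/L,-)$ on $\Ho\sX$. Thus
\[
[C_0(N_L),A]\cong[\R,C(\Gamma/L,A)]\cong h(C(\Gamma/L,A)).
\]
This map sends $f$ to the image under $f$ of the duality class in
$K_\Gamma(C_0(\Gamma/L\times N_L))$, which is the same class for $\sB$ and
for $\sC$.
\end{proof}

\begin{theorem}\label{models}
The functor $\Ho\sC\to\Ho\sB$ is an equivalence of categories. In particular,
every $\dag$-algebra $A$ admits equivalences $A\leftarrow E\to B$ with $B$ a
$\Gamma$-$C^*$-algebra, and $B$ is unique up to isomorphism in $\Ho\sC$.
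\end{theorem}

\begin{proof}
The functor is triangulated and preserves coproducts. By Lemmas \ref{sums} and
\ref{generators}, the objects $C_0(N_L)$ are compact in both categories.
Together with their shifts, they detect the zero object, by Lemma
\ref{action}(d). Hence in either category, no proper localizing subcategory
contains them all \cite[Lemma 2.2.1]{SS}.

Consider the objects $B$ of $\Ho\sC$ such that the functor is bijective on
$[B,B']$ for all $B'$. They form a localizing subcategory, which contains the
$C_0(N_L)$ by Lemma \ref{generators}. So the functor is fully faithful. Its
essential image is then a localizing subcategory of $\Ho\sB$ containing the
$C_0(N_L)$, so it is everything.
\end{proof}

To glue these models together we need a strictly commutative version.

\begin{corollary}\label{relative}
Let $f:A\to B'$ be a homomorphism from a $\dag$-algebra to a
$\Gamma$-$C^*$-algebra. There are a surjective equivalence $p:E\to A$, an
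equivalence $q:E\to B$ and a morphism $g:B\to B'$ of $\sC$ with $gq=fp$.
\end{corollary}

\begin{proof}
Choose an isomorphism $A\cong B_0$ in $\Ho\sB$ with $B_0$ in $\sC$. The induced
morphism $B_0\to B'$ is a fraction in $\sC$. After changing $B_0$, it is a
$*$-homomorphism $g_0$. Write the isomorphism as $q_0p^{-1}$, for equivalences
$p:E\to A$ and $q_0:E\to B_0$. By Lemma \ref{triangulated}, we may assume that
$g_0q_0$ is homotopic to $fp$. Replacing $E$ by the mapping path algebra of $p$
preserves this and makes $p$ surjective. Let $k:E\to C(I,B')$ be the homotopy.
Put
\[
B=\{(b,\gamma)\in B_0\times C(I,B'):\gamma(0)=g_0(b)\},
\]
$q=(q_0,k)$ and $g(b,\gamma)=\gamma(1)$. Since $B\to B_0$ is a homotopy
equivalence, $q$ is an equivalence.
\end{proof}

\section{Algebra bundles}\label{sec:bundles}

Let $X$ be a compact $G$-space, on which $\theta$ acts trivially.
As in \cite{KW}, transition functions need only be strongly continuous.
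The fiber may vary between the components of $X$.

\begin{defn}\label{def:bundle}
A {\it standard bundle} on $G\times_HS$ is a bundle $G\times_H(S\times A)$,
where $A$ is a $\dag$-algebra for $H$. A {\it $\dag$-algebra bundle} on $X$ is
a bundle $\cA$ of Banach algebras with an anti-involution and a $G$-action,
which is isomorphic to a standard bundle on a closed neighborhood of each orbit.
\end{defn}

Thus local triviality is required equivariantly, which \cite{KW} does not ask.
The usual proof of the equivariant covering homotopy theorem \cite{Lashof}
shows that $G$-homotopic maps from a compact $G$-space induce isomorphic
bundles.

Fix a finite closed cover of $X$ by sets $X_i=G\times_{H_i}S_i$,
$1\le i\le m$, such that $\cA$ is standard on $X_i$ with fiber $A_i$.
We begin by allowing transition functions which are not invertible.

\begin{defn}
A {\it piecewise trivial bundle} $\cE$ consists of standard bundles $\cE_i$ on
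$X_i$, with fibers $E_i$, and continuous equivariant bundle homomorphisms
$\phi_{ik}:\cE_k\to\cE_i$ on $X_i\cap X_k$ for $i<k$, such that
$\phi_{ik}\phi_{kl}=\phi_{il}$. It is {\it of $C^*$-type} if the $E_i$ are
$C^*$-algebras with an action of $H_i\times\{1,\theta\}$ and the $\phi_{ik}$
also commute with $*$. A morphism $\cE\to\cE'$ is a family of homomorphisms
$E_i\to E'_i$ compatible with the $\phi_{ik}$. It is an {\it equivalence}, or
is {\it surjective}, if each $E_i\to E_i'$ is.
\end{defn}

Given a locally compact space $Y$ over $X$, let $Y_i$ be the inverse image of
$X_i$, and put
\[
\cE(Y)=\{(s_i): s_i\in C_0(Y_i;\cE_i),\ s_i=\phi_{ik}s_k
\text{ on }Y_i\cap Y_k\}.
\]
This is contravariant for proper maps, and covariant for open embeddings by
extension by zero. If $Y\to X$ is a $\Gamma$-map, then $\cE(Y)$ is a
$\dag$-algebra, and $C_0(Z,\cE(Y))=\cE(Z\times Y)$. The bundle $\cA$ is itself
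piecewise trivial, and $\cA(Y)$ is its usual algebra of sections on $Y$.

\begin{lemma}\label{sections}
If $\cE\to\cE'$ is surjective, or is an equivalence, then so is
$\cE(Y)\to\cE'(Y)$. The same holds for the group $H\subset G$ when $Y$ is an
$H$-space over $X$.
\end{lemma}

\begin{proof}
We lift the components of a section in the order $s_m,s_{m-1},\dots$\,.
At each step the lift is already prescribed on a closed subset of $Y_i$,
consistently because $\phi_{ik}\phi_{kl}=\phi_{il}$. Take any lift, and correct
it by extending a section of the kernel from that subset. This proves the
claim about surjections. Extending components in the same order shows that
\[
0\to\cE(Y\setminus Y')\to\cE(Y)\to\cE(Y')\to0
\]
is exact for closed $Y'\subset Y$.

Now filter $Y$ by the closed sets $\bigcup_{k\ge i}Y_k$. On the stratum
$Y_i\setminus\bigcup_{k>i}Y_k$, the algebra of sections is
$\Ind_{H_i}^GC_0(Z_i,E_i)$, where $Z_i$ is the part of the stratum over $S_i$.
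The claim about equivalences follows from Lemma \ref{basic}(b) and the five
lemma. For an $H$-space $Y$, apply this to the spaces $G\times_H(Z\times Y)$.
\end{proof}

\begin{theorem}\label{piecewise}
For every $\dag$-algebra bundle $\cA$ on a compact $G$-space, there are
equivalences $\cA\leftarrow\cE\to\cF$ of piecewise trivial bundles, with $\cF$
of $C^*$-type.
\end{theorem}

\begin{proof}
We use induction on $m$, requiring also that $\cE\to\cA$ be surjective. Suppose
that $\cE$ and $\cF$ have been constructed on $X'=X_1\cup\dots\cup X_{m-1}$.
Put $S'=S_m\cap X'$. By Lemma \ref{sections}, the map
$\cE(S')\to\cA(S')=C(S',A_m)$ is a surjective equivalence for the group $H_m$.
Pulling back along the inclusion of the constant functions, we get a surjective
equivalence
\[
\Lambda=A_m\times_{C(S',A_m)}\cE(S')\longrightarrow A_m .
\]
Apply Corollary \ref{relative}, for the group $H_m$, to
$\Lambda\to\cE(S')\to\cF(S')$. It gives a surjective equivalence
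$E_m\to\Lambda$, an equivalence $E_m\to F_m$, and a $*$-homomorphism
$F_m\to\cF(S')$.

An $H_m$-equivariant homomorphism $E_m\to\cE(S')$ is the same as a family of
maps $\phi_{im}$ with $\phi_{ik}\phi_{km}=\phi_{im}$, and likewise for $F_m$.
So we have extended $\cE$ and $\cF$ to $X$. The map $E_m\to A_m$ is compatible
with the $\phi_{im}$ by the definition of $\Lambda$. The map $E_m\to F_m$ is
compatible with them by the equation $gq=fp$.
\end{proof}

\smallskip\goodbreak
\begin{center}{\bf Local triviality}\end{center}
\smallskip

Suppose now that $X$ is a compact $G$-ENR, that is, an equivariant neighborhood
retract in a representation $V$ of $G$. Finite $G$-CW complexes and compact
smooth $G$-manifolds are examples. We will replace the fiber of $\cF$ at $x$ by
the sections of $\cF$ on a space of polygonal paths ending at $x$. This
combines Milnor's model of a path space \cite{Milnor} with an infinite
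iteration of Bott maps, as in Higson--Kasparov--Trout \cite{HKT}.

We may assume that $V$ is admissible. Choose a bounded invariant open set
$O\supset X$ and an equivariant retraction $r:\overline O\to X$. Let $d(z)$ be
the distance from $z$ to $V\setminus O$, and rescale so that $d\ge12$ on $X$.
Let $\bD$ be the open unit ball of $V$.

A {\it path} will mean a finite or infinite sequence $x_0,x_1,\dots$ in $O$
with
\begin{equation}\label{path}
|x_{k-1}-x_k|<d(x_k)\qquad(k\ge1).
\end{equation}
Let $P_n\subset X\times V^{n+1}$ be the open set of those $(x;x_0,\dots,x_n)$
for which $x_0,\dots,x_n$ is a path and $|x_n-x|<1$. It has two maps to $X$,
namely $\pi=x$ and $e=r(x_0)$. Appending the point $x_{n+1}=x+u$ defines an
open embedding
\[
\iota:P_n\times\bD\to P_{n+1}
\]
which commutes with both. For $Y$ over $X$, let $P_nY$ be the fiber product of
$Y$ and $P_n$ along $\pi$. {\it We regard $P_nY$ as a space over $X$ by means
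of $e$.}

By (K2) and (K4), there is a $*$-homomorphism
$\beta:Q\to Q\oo\End(\Sigma)\oo C_0(\bD)$ which is a $KK^\Gamma$-equivalence.
Put $Q_n=Q\oo\End(\Sigma)^{\oo n}$. Any open embedding
$\kappa:U\times\bD\to U'$ of spaces over $X$ defines a $*$-homomorphism
\[
\kappa_\sharp:Q_n\oo\cF(U)\xrightarrow{\ \beta\ }
Q_{n+1}\oo\cF(U\times\bD)\longrightarrow Q_{n+1}\oo\cF(U').
\]
A composite $\kappa'_\sharp\kappa_\sharp$ depends only on the embedding
$\kappa'\circ(\kappa\times1_\bD)$. We define the $C^*$-algebra
\[
\cR(Y)=\varinjlim\nolimits_n\bigl(Q_n\oo\cF(P_nY),\ \iota_\sharp\bigr).
\]

\begin{lemma}\label{R=A}
For locally compact $\Gamma$-spaces $Y$ over $X$, the algebras $\cR(Y)$ and
$\cA(Y)$ are joined by a natural chain of equivalences.
\end{lemma}

\begin{proof}
The polygon $x_0,\dots,x_n,x$ lies in $\overline O$ for every point of the
compact closure of $P_n$. Applying $r$, we get a $G$-homotopy from $e$ to $\pi$
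on that closure. Hence $e^*\cA\cong\pi^*\cA$ on $P_n$, by an isomorphism which
is uniformly bounded along with its inverse. The coordinates
\[
u_n=x_n-x,\qquad u_{k-1}=(x_{k-1}-x_k)/d(x_k)\quad(1\le k\le n)
\]
identify $P_n$ with $X\times\bD^{n+1}$. In these coordinates $\iota$ is the map
of $X\times\bD^{n+2}$ to itself which replaces $u_n$ by $(u_n-u)/d(x+u)$ and
fixes the other variables. The formula
\[
u_n\mapsto(1-t)u_n+t(u_n-u)/d(x+u)
\]
is an equivariant isotopy of open embeddings from the identity to $\iota$, and
it commutes with $\pi$. So extension by zero along $\iota$ is a homotopy
equivalence for sections of $\pi^*\cA$. Using the isomorphism
$e^*\cA\cong\pi^*\cA$ on $P_{n+1}$, the same holds for $e^*\cA$.

By Theorem \ref{piecewise} and Lemma \ref{sections}, it follows that
$\cF(P_nY\times\bD)\to\cF(P_{n+1}Y)$ is an equivalence. Now $\beta$ is a
$KK^\Gamma$-equivalence and $Q_{n+1}$ is $KK^\Gamma$-equivalent to $\R$, so
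every $\iota_\sharp$ is an equivalence by Lemma \ref{action}(a). The functor
$K_\Gamma$ commutes with inductive limits of $C^*$-algebras. By Proposition
\ref{polar}, the first arrow below is therefore an equivalence:
\[
\cR(Y)\leftarrow Q\oo\cF(P_0Y)\to\cF(P_0Y)\leftarrow\cE(P_0Y)\to\cA(P_0Y).
\]
So are the others. Finally $\cA(P_0Y)\cong C_0(\bD,\cA(Y))$, and Lemma
\ref{action}(b) applies because $\bD\cong V$.
\end{proof}

Write $\cR_x$ for $\cR(\{x\})$, and $X_a$ for $\{x\in X:|x-a|\le1\}$.

\begin{lemma}\label{chart}
Let $a\in X$. For spaces $Y$ over $X_a$, there is a natural $C_0(Y)$-linear
isomorphism $\cR(Y)\cong C_0(Y,\cR_a)$. It is compatible with $\theta$ and with
the stabilizer $G_a$.
\end{lemma}

\begin{proof}
Let $\chi(z)$ be $1$ for $|z-a|\le2$, $0$ for $|z-a|\ge4$, and linear in
$|z-a|$ in between. Given $x\in X_a$, put $w=x-a$. We transform an infinite
sequence $(x_k)$ in $V$ by making the substitution
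\begin{equation}\label{move}
x_k\ \mapsto\ x_k+\chi(x_{k-1})\,\chi(x_k)\,\chi(x_{k+1})\,w
\end{equation}
first for all odd $k$, and then for all even $k\ge2$. Call this
transformation $\Phi$. It fixes $x_0$.

In each of the two rounds, the neighbors of a moving point stay fixed.
Since $\chi$ is $\frac12$-Lipschitz and $|w|\le1$, the map \eqref{move} is a
homeomorphism of $V$, whose inverse depends continuously on $w$ and the
neighbors. Thus $\Phi$ is invertible. If a point moves, then it and its two
neighbors lie in the open ball of radius $4$ about $a$, both before and after
the move. Any two points of this ball satisfy \eqref{path}, because $d>8$ on it.
So $\Phi$ and $\Phi^{-1}$ take paths to paths.

Suppose that $|x_k-a|<1$ for all $k\ge n$. Then $\chi=1$ at these points
throughout both rounds. Hence $\Phi$ translates $x_k$ by $w$ for every $k>n$,
and the new points of index $\le n+1$ depend only on $x_0,\dots,x_{n+1}$.
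Suppose instead that $|x_k-x|<1$ for all $k\ge n$. Then $\chi=1$ on the segments
from $x_k$ to $x_k-w$, so the same statements hold for $\Phi^{-1}$, with $-w$
in place of $w$.

Let $Y^a$ be $Y$ with the constant map to $a$. By the last paragraph, $\Phi$
and $\Phi^{-1}$ induce maps
\[
\Phi_n:P_nY^a\times\bD\to P_{n+1}Y,\qquad
\Psi_n:P_nY\times\bD\to P_{n+1}Y^a .
\]
Each is $\iota$ followed by the restriction of a homeomorphism of
$Y\times V^{n+2}$, given by the same formulas with $\chi(x_{n+2})$ replaced
by~$1$. So they are open embeddings. They are maps over $X$, since they fix
$x_0$. The last paragraph also gives
\begin{align*}
\Phi_{n+1}(\iota\times1)&=\iota(\Phi_n\times1),&
\Psi_{n+1}(\Phi_n\times1)&=\iota(\iota\times1),\\
\Psi_{n+1}(\iota\times1)&=\iota(\Psi_n\times1),&
\Phi_{n+1}(\Psi_n\times1)&=\iota(\iota\times1).
\end{align*}
Hence the $(\Phi_n)_\sharp$ and $(\Psi_n)_\sharp$ induce mutually inverse maps
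between $\cR(Y^a)=C_0(Y,\cR_a)$ and $\cR(Y)$. The remaining assertions hold
because the formulas are pointwise in $Y$ and $\chi$ is $G_a$-invariant.
\end{proof}

\begin{theorem}\label{trivial}
Let $\cA$ be a $\dag$-algebra bundle on a compact $G$-ENR $X$. There is an
equivariantly locally trivial bundle $\cB$ of unital $C^*$-algebras on $X$,
with an action of $\Gamma$, such that $\cA(Y)$ and $\cB(Y)$ are joined by a
chain of equivalences, natural in the locally compact $\Gamma$-space $Y$
over $X$.
\end{theorem}

\begin{proof}
The isomorphisms of Lemma \ref{chart} commute with evaluation at points.
Taking $Y=X_a\cap X_b$, we see that they are the charts of a locally trivial
bundle with fibers $\cR_x$. By a partition of unity, $\cR(Y)$ is its algebra of
sections on $Y$. The action of $\Gamma$ on the bundle is continuous, because
the action on $\cR(X)$ is strongly continuous. Restricting the chart at $a$ to
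a slice through $a$ shows that the bundle is standard near the orbit of $a$.

It remains to supply units. Let $\bK\subset\bL$ be the compact and the bounded
operators on $\ell^2$, with trivial action. Inside the spatial tensor product
of $\tilde\cR_x$ and $\bL$, put
\[
\cB_x=\cR_x\oo\bK+1\oo\bL .
\]
These algebras form a bundle $\cB$ of the required kind, with an extension
\[
0\to\cR(Y)\oo\bK\to\cB(Y)\to C_0(Y,\bL)\to0 .
\]
The quotient is acyclic by the Eilenberg swindle. So the corner embedding
$\cR(Y)\to\cB(Y)$ is an equivalence, and Lemma \ref{R=A} finishes the proof.
\end{proof}

\section{Grothendieck-Witt groups}\label{sec:GW}

Let $\cA$ be a $\dag$-algebra bundle on $X$ with unital fibers, and let $Y$ be
a compact $G$-space over $X$. Following \cite{KW}, we write $K_G^{\cA}(Y)$ for
the Grothendieck group of $G$--$\cA$ bundles on $Y$. We write
${}_\eps GW_G^{\cA}(Y)$ for the Grothendieck group of $\eps$-symmetric forms on
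such bundles. When $G$ has order~2, these are the groups $KR^{\cA}(Y)$ and
${}_\eps GR^{\cA}(Y)$. By the Serre-Swan theorem \cite[Thm.\,1.6]{KW},
\[
K_G^{\cA}(Y)=K_G(\cA(Y)),\qquad
{}_\eps GW_G^{\cA}(Y)={}_\eps GW_G(\cA(Y)).
\]
We take these formulas as the definition when $Y$ is locally compact.
This includes the relative and the higher groups.

\begin{theorem}\label{main}
Let $G$ be a compact Lie group, $X$ a compact $G$-space, and $\cA$ any
$\dag$-algebra bundle on $X$ with unital fibers.

\noindent a) Suppose that $X$ is a $G$-ENR, for example a finite $G$-CW complex.
Then there is an equivariantly locally trivial bundle $\cB$ of unital real
$C^*$-algebras on $X$, with an involutive $*$-automorphism $\theta$ commuting
with $G$, and there are isomorphisms
\[
K_G^{\cA}(Y)\cong K_G^{\cB}(Y),\qquad
{}_\eps GW_G^{\cA}(Y)\cong K_G^{\cB^\eps}(Y)\quad(\eps=\pm1),
\]
natural in the locally compact $G$-space $Y$ over $X$. They take the forgetful
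and hyperbolic maps to restriction and extension of scalars along
$\cB\subset\cB^\eps$.

\noindent b) For arbitrary $X$ the same holds with the groups $K_G(\cF(Y))$ and
$K_G(\cF(Y)^\eps)$ on the right, where $\cF$ is a piecewise trivial bundle of
$C^*$-type.
\end{theorem}

\begin{proof}
In case (a), take $\cB$ from Theorem \ref{trivial}. By Lemma \ref{action}(e),
the chain of equivalences between $\cA(Y)$ and $\cB(Y)$ induces isomorphisms on
$K_G$ and ${}_\eps GW_G$. They commute with the forgetful and hyperbolic maps,
because the chain consists of homomorphisms of $\dag$-algebras. Now apply
Proposition \ref{polar} to $\cB(Y)$. In case (b), use Theorem \ref{piecewise}
and Lemma \ref{sections} in place of Theorem \ref{trivial}.
\end{proof}

Taking $X$ to be a point, we get the following statement about trivial Real
algebra bundles.

\begin{corollary}
Let $A$ be a unital real Banach algebra with a continuous anti-involution and a
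continuous algebra involution which commute. There is a unital real
$C^*$-algebra $B$, with two commuting involutive $*$-automorphisms, such that
\[
{}_{+1}GR^A(Y)\cong KR^{B^+}(Y)\quad\text{and}\quad
{}_{-1}GR^A(Y)\cong KR^{B^-}(Y)
\]
for every compact space $Y$ with involution. The Witt group of
$\eps$-symmetric forms is the cokernel of $KR^B(Y)\to KR^{B^\eps}(Y)$.
\end{corollary}

The theorem also determines which theories are Grothendieck-Witt theories.

\begin{corollary}
Fix $\eps$ and a compact $G$-ENR $X$, and consider equivariantly locally trivial
bundles on $X$ with unital fibers. Up to isomorphism, the following classes of
functors on compact $G$-spaces over $X$ coincide:

\noindent a) the ${}_\eps GW_G^{\cA}$, for $\dag$-algebra bundles $\cA$;

\noindent b) the $K_G^{\cB}$, for bundles $\cB$ of real $C^*$-algebras;

\noindent c) the $K_G^{\cA}$, for bundles $\cA$ of real Banach algebras.
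\end{corollary}

\begin{proof}
Class (a) is contained in (b) by Theorem \ref{main}, and (b) is contained
in (c). Finally $K_G^{\cA}$ is the Grothendieck-Witt theory of
$\cA\times\cA^{\mathrm{op}}$, with the anti-involution which exchanges the
factors.
\end{proof}

In \cite{KW} the twist is obtained from $A$ by tensoring with a fixed algebra,
or by adjoining an element $j$. Our last example shows that $A$ has to be
replaced first, even in dimension~3.

\begin{example}\label{triangular}
Let $G$ be trivial and $X$ a point. Let $A$ be the algebra of upper triangular
real $2\times2$ matrices, with $\dag$ exchanging the two diagonal entries.
Shrinking the corner entry shows that $A\to\R\times\R$ is a homotopy
equivalence. So we may take $B=\R\times\R$, with $\theta$ exchanging the
factors. Then $B^+=M_2(\R)$ and ${}_{+1}GW(A)\cong\Z$.

For any Banach algebra $F$ we have $K_0(A\oo F)\cong K_0(F)^2$, which is never
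$\Z$. Adjoining $j$ to $A$ does not work either. Exactly one of the two simple
$A$-modules is projective, so every automorphism of $A$ is trivial modulo the
radical. Hence $K_0(A\rtimes\Z/2)\cong\Z^4$ for every action of $\Z/2$.
Nor is $B$ the enveloping $C^*$-algebra of $(A,\dag)$. That algebra is zero,
since $e_{11}^\dag e_{11}=e_{22}^\dag e_{22}=0$.
\end{example}

\begin{remm}
In Theorem \ref{main}(a), the ENR hypothesis concerns only the space on which
$\cA$ is defined, not the spaces $Y$. So the twist is locally trivial for every
bundle on a compact space which is pulled back from a finite $G$-CW complex.
For the remaining bundles we have proved only part (b).
\end{remm}

\end{document}
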